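# A short proof that ternary three-weight codes of quadratic forms support 2-designs and Steiner systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tang, Ding and Xiong showed that certain ternary three-weight codes of length $\frac{3^m-1}{2}$ and their duals support $2$-designs, including a Steiner system $S(2,4,\frac{3^m-1}{2})$. We give an elementary proof of their result under the same hypotheses. The parallelogram law supplies dual codewords of weight $4$, and one fourth-moment count shows that there are no other nonzero dual codewords of weight at most $4$. The same count, followed by quadratic interpolation, gives all the designs. We use no Reed–Muller theory, no shortened or punctured codes, and no theorem of Assmus–Mattson type. We also derive the parameters of the designs and correct one of them.

**Keywords:** linear code, quadratic form, $t$-design, Steiner system

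**Mathematics Subject Classification:** 94B05, 05B05

## 1 Introduction

A *$2$-$(n,k,\lambda)$ design* consists of $n$ points and a collection of $k$-sets of points, called *blocks*, such that any two points lie in exactly $\lambda$ blocks. It is *simple* if no block is repeated, and it is a *Steiner system* $S(2,k,n)$ if $\lambda=1$.

Linear codes are one source of designs. Let $\mathcal C$ be a code with coordinate set $\mathcal P=\{0,\dots,n-1\}$. Write $A_k(\mathcal C)$ for the number of codewords of weight $k$, and $\mathcal B_k(\mathcal C)$ for the set of their supports. One asks when $(\mathcal P,\mathcal B_k(\mathcal C))$ is a design.

Let $m\ge3$ be odd, and put $q=3^m$ and $n=(q-1)/2$. Let $\alpha$ generate $\mathrm{GF}(q)^*$, and let $\mathrm{Tr}$ be the trace to $\mathrm{GF}(3)$. Ding and Li [5] considered the two codes

$$
\Big\{\big(\mathrm{Tr}(a\alpha^{(3^r+1)i}+b\alpha^{(3^{r+1}+1)i})\big)_{i=0}^{n-1}: a,b\in \mathrm{GF}(q)\Big\},\qquad r=0\ \text{ or }\ r=\tfrac{m-3}{2},
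$$

which we call $\mathcal C_1$ and $\mathcal C_2$. Both have the weight distribution in Table 1 [4, 6].

**Table 1.** The weight distribution of $\mathcal C_1$ and $\mathcal C_2$

| Weight | Frequency |
|---|---|
| $0$ | $1$ |
| $3^{m-1}-3^{(m-1)/2}$ | $n\,(3^{m-1}+3^{(m-1)/2})$ |
| $3^{m-1}$ | $2n\,(2\cdot3^{m-1}+1)$ |
| $3^{m-1}+3^{(m-1)/2}$ | $n\,(3^{m-1}-3^{(m-1)/2})$ |

They made three conjectures for $\mathcal C\in\{\mathcal C_1,\mathcal C_2\}$.

**Conjecture 1.** If $A_k(\mathcal C)>1$, then $(\mathcal P,\mathcal B_k(\mathcal C))$ is a $2$-design.

**Conjecture 2.** $(\mathcal P,\mathcal B_4(\mathcal C^\perp))$ is a Steiner system $S(2,4,n)$.

**Conjecture 3.** If $A_k(\mathcal C^\perp)>1$, then $(\mathcal P,\mathcal B_k(\mathcal C^\perp))$ is a $2$-design.

With three weights and dual distance $4$, the Assmus–Mattson theorem [1] reaches only $1$-designs. Tang, Ding and Xiong [9] proved Conjecture 2 and, for $m\ge5$, Conjecture 1 and the cases $4\le k\le7$ of Conjecture 3. Their result holds for every code of quadratic forms with the distribution in Table 1.

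Their proof has two stages. The first identifies the dual codewords of weight $4$. It uses the dimensions and minimum-weight codewords of projective generalized Reed–Muller codes, together with the weight distribution of $\mathcal C^\perp$. The second obtains the other designs from the weight distributions of four shortened and punctured codes. The same authors later replaced the second stage by a generalized Assmus–Mattson theorem [10], built on a general theory of shortening and puncturing. Xiang, Tang, Yan and Guo [12] applied that theorem to another code with the distribution in Table 1. They first bound the dual distance by solving equations, and then find $A_4(\mathcal C^\perp)$ from a Pless power moment.

Our objective is to prove the result of [9] directly. One count, Lemma 2, gives the dual distance, the dual codewords of weight $4$, and all the information needed about pairs of coordinates. The designs then follow in a few lines, without knowledge of the dual weight distribution.

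The tools are classical. Comparing a fourth moment with a number of evident solutions is the method of Sidelnikov [8] and of Chabaud and Vaudenay [2]. Interpolation on the weights is Delsarte's method [3], and the passage to the dual code is the character argument for the MacWilliams identity [7]. The idea that the lines exhaust the dual supports of size $4$ for reasons of cardinality is already in [9]. Secant numbers similar to our $N_2$ are used for other three-weight codes by Xiang and Tang [11]. Our contribution is the particular count, which replaces both stages of the earlier proofs.

## 2 Preliminaries

In this section, we fix notation and record three elementary facts. The unit vectors of $\mathrm{GF}(3)^n$ are denoted by $e_i$.

### 2.1 Quadratic forms and lines

Since $\alpha^n=-1$, the elements $\alpha^0,\dots,\alpha^{n-1}$ represent the points of $\mathrm{PG}(m-1,3)$. We identify these points with $\mathcal P$. Let $\mathcal Q$ be the code of all vectors $(F(\alpha^i))_{i=0}^{n-1}$, where $F(x)=B(x,x)$ and $B$ is a $\mathrm{GF}(3)$-bilinear form on $\mathrm{GF}(q)$. The forms $\mathrm{Tr}(ax^{3^r}y)$ are bilinear. Hence $\mathcal Q$ contains $\mathcal C_1$, $\mathcal C_2$ and the ambient code $\mathcal C(0,1,\dots,\lfloor m/2\rfloor)$ of [9], which is spanned by the evaluations of the functions $\mathrm{Tr}(ax^{3^r+1})$.

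We have $F(-x)=F(x)$, and in characteristic $3$ the parallelogram law reads

$$F(x)+F(y)+F(x+y)+F(x-y)=0 .$$

The line through two points $x,y$ consists of $x,y,x+y,x-y$. Therefore

$$
e_i+e_j+e_{i'}+e_{j'}\in\mathcal Q^\perp\quad\text{for every line }\{i,j,i',j'\}. \tag{1}
$$

We call these vectors and their negatives the *line vectors*.

**From now on, $\mathcal C$ is any linear subcode of $\mathcal Q$ with the weight distribution in Table 1.** In particular $\#\mathcal C=q^2$, and $\mathcal C^\perp$ contains the line vectors.

### 2.2 Characters

Let $\omega$ be a primitive complex cube root of unity, and let $\mathbb E$ denote the average over $c\in\mathcal C$. By orthogonality of characters,

$$
\mathbb E[\omega^{u\cdot c}]=\begin{cases}1,&u\in\mathcal C^\perp,\\0,&u\notin\mathcal C^\perp.\end{cases}\tag{2}
$$

Put $Y_i=\omega^{c_i}+\omega^{-c_i}$, which equals $2$ if $c_i=0$ and $-1$ otherwise. Let $D=\{0\}\cup\{\pm e_i:i\in\mathcal P\}$, so that $\#D=q$, and define

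$$
S=S(c)=\sum_{a\in D}\omega^{a\cdot c}=1+\sum_iY_i=q-3\,\mathrm{wt}(c).
$$

Then $S(0)=q$. By Table 1, $S=\pm\sqrt{3q}$ on exactly $q(q-1)/3$ nonzero codewords, and $S=0$ on the others.

Let $N_s(u)$ be the number of tuples $(a_1,\dots,a_s)\in D^s$ with $u+a_1+\dots+a_s\in\mathcal C^\perp$. Expanding $S^s$ and using (2) gives

$$
N_s(u)=\mathbb E[S^s\omega^{u\cdot c}].\tag{3}
$$

### 2.3 Codewords with equal supports

The following fact is standard [4].

**Lemma 1.** In a ternary linear code of minimum distance $d$, two codewords of weight $k<2d$ with the same support are equal up to sign.

*Proof.* If $c$ and $c'$ have the same support, then the supports of $c+c'$ and $c-c'$ partition it. One of these two codewords has weight less than $d$, so it is zero. ∎

## 3 Short dual codewords and pairs of coordinates

In this section, we prove the two lemmas from which the designs follow.

**Lemma 2.** For $\mathrm{wt}(u)\le2$, the value of $N_2(u)$ is given in Table 2. Moreover, every nonzero codeword of $\mathcal C^\perp$ of weight at most $4$ is a line vector.

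**Table 2.** The pairs $(a',b')\in D^2$ with $u+a'+b'\in\mathcal C^\perp$. Here $\varepsilon=\pm1$, $i\ne j$, and $\{i,j,i',j'\}$ is the line through $i$ and $j$.

| $u$ | Pairs $(a',b')$ | $N_2(u)$ |
|---|---|---|
| $0$ | $(a,-a)$ for $a\in D$ | $q$ |
| $\varepsilon e_i$ | $(-u,0),\ (0,-u),\ (u,u)$ | $3$ |
| $e_i-e_j$ | $(-e_i,e_j),\ (e_j,-e_i)$ | $2$ |
| $\varepsilon(e_i+e_j)$ | $-\varepsilon(e_i,e_j),\ -\varepsilon(e_j,e_i),\ \varepsilon(e_{i'},e_{j'}),\ \varepsilon(e_{j'},e_{i'})$ | $4$ |

*Proof.* For each listed pair, $u+a'+b'$ is zero or a line vector. So the last column is a lower bound for $N_2(u)$.

Apply this bound to $u=a+b$ as $(a,b)$ runs over $D^2$. The first row occurs $q$ times. The third and fourth rows occur equally often, namely $2n(n-1)$ times each. Thus the bound has average $3$ over the $q^2-q$ pairs with $a+b\neq0$, and

$$
\sum_{a,b\in D}N_2(a+b)\ \ge\ q^2+3(q^2-q).
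$$

On the other hand, (3) and the values of $S$ give

$$
\sum_{a,b\in D}N_2(a+b)=\mathbb E[S^4]=\frac1{q^2}\Big(q^4+(3q)^2\,\frac{q(q-1)}3\Big)=q^2+3(q^2-q).
$$

Hence every bound is attained, and Table 2 lists all the pairs. Any vector of weight at most $4$ can be written as $a+b+a'+b'$ with all four terms in $D$. If it lies in $\mathcal C^\perp$, it is therefore zero or a line vector. ∎

**Lemma 3.** Fix an integer $k$ and $\beta,\gamma\in\mathrm{GF}(3)$. The number of $c\in\mathcal C$ with $\mathrm{wt}(c)=k$, $c_i=\beta$ and $c_j=\gamma$ is the same for all ordered pairs $(i,j)$ with $i\ne j$.

*Proof.* Let $I$ be the indicator function of the codewords of weight $k$, and let $\delta$ be that of the zero codeword. The function $S$ determines the weight and takes only three values on $\mathcal C\setminus\{0\}$. By interpolation, there are constants $t_0,\dots,t_3$ with

$$I=t_0+t_1S+t_2S^2+t_3\delta .$$

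By (3),

$$
\mathbb E[I\,\omega^{u\cdot c}]=t_0N_0(u)+t_1N_1(u)+t_2N_2(u)+t_3q^{-2}.
$$

Take $u=xe_i+ye_j$ with $x,y\in\mathrm{GF}(3)$. Since $\mathcal C^\perp$ has minimum distance $4$, the numbers $N_0(u)$ and $N_1(u)$ are the indicators of $u=0$ and of $u\in D$, respectively. The number $N_2(u)$ is given by Table 2. All three depend only on $(x,y)$. The number to be counted equals

$$
\frac{q^2}{9}\sum_{x,y\in\mathrm{GF}(3)}\omega^{-x\beta-y\gamma}\;\mathbb E\big[I\,\omega^{xc_i+yc_j}\big],
$$

so it does not depend on $(i,j)$. ∎

## 4 Steiner systems and 2-designs from $\mathcal C$

In this section, we first deduce the designs and then evaluate their parameters.

**Theorem 1.** Let $m\ge3$ be odd, and let $\mathcal C'$ be a linear code with $\mathcal C\subseteq\mathcal C'\subseteq\mathcal Q$. Then $\mathcal B_4(\mathcal C'^\perp)$ is the set of lines of $\mathrm{PG}(m-1,3)$. In particular, $(\mathcal P,\mathcal B_4(\mathcal C'^\perp))$ is a Steiner system $S(2,4,\frac{3^m-1}2)$.

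*Proof.* We have $\mathcal Q^\perp\subseteq\mathcal C'^\perp\subseteq\mathcal C^\perp$. Apply (1) and Lemma 2. ∎

*Remark 1.* Taking $\mathcal C'=\mathcal C$ gives Conjecture 2. In [9] the conclusion is also stated, for $m$ of either parity, for subcodes of $\mathcal Q$ whose duals are assumed to have exactly $n(n-1)/6$ codewords of weight $4$. This follows from (1) alone, because there are already $n(n-1)/6$ line vectors.

**Theorem 2.** Let $m\ge3$ be odd, and let $\mathcal X$ be $\mathcal C$ or $\mathcal C^\perp$.

(i) For every $k$, the number of codewords of weight $k$ in $\mathcal X$ whose support contains two given points does not depend on those points.

(ii) Let $m\ge5$. Suppose that $\mathcal X=\mathcal C$ and $k$ is a nonzero weight of $\mathcal C$, or that $\mathcal X=\mathcal C^\perp$ and $4\le k\le7$. Then $(\mathcal P,\mathcal B_k(\mathcal X))$ is a simple $2$-$(n,k,\lambda)$ design with

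$$
\lambda=\frac{k(k-1)A_k(\mathcal X)}{2n(n-1)}.\tag{4}
$$

*Proof.* (i) For $\mathcal C$, sum the counts of Lemma 3 over $\beta,\gamma\ne0$. For $\mathcal C^\perp$, multiply (2) by $z^{\mathrm{wt}(u)}$ and sum over all $u\in\mathrm{GF}(3)^n$ with $u_iu_j\neq0$. The sum factors over the coordinates, and we get

$$
\sum_{u\in\mathcal C^\perp,\ u_iu_j\ne0}z^{\mathrm{wt}(u)}=\mathbb E\Big[z^2Y_iY_j\prod_{l\ne i,j}(1+zY_l)\Big].
$$

The expression in brackets is a function of $(\mathrm{wt}(c),c_i,c_j)$, and it is the same function for every pair $i\neq j$. By Lemma 3, its average does not depend on the pair.

(ii) For $m\ge5$ we have $3^{m-1}+3^{(m-1)/2}<2(3^{m-1}-3^{(m-1)/2})$, and $\mathcal C^\perp$ has minimum distance $4$. So Lemma 1 applies in both cases, and each block is the support of exactly two codewords. The design property now follows from (i). Counting the pairs of points in the $A_k(\mathcal X)/2$ blocks gives (4). ∎

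*Remark 2.* For $m\ge5$, part (ii) gives Conjecture 1 and the cases $4\le k\le7$ of Conjecture 3, which is the range proved in [9]. Part (i) gives $2$-designs at every nonzero weight when supports are counted with multiplicity, as does the theorem of [10]. We make no claim about the sets $\mathcal B_k(\mathcal C^\perp)$ for $k\ge8$.

The existence of the designs is now proved. The rest of this section only evaluates (4).

**Corollary 1.** For odd $m\ge5$, the three designs supported by $\mathcal C$ have the following parameters:

- $k=3^{m-1}\pm3^{(m-1)/2}$ and $\lambda=3^{m-2}(k-1)$;
- $k=3^{m-1}$ and $\lambda=2\cdot3^{m-2}(2\cdot3^{m-1}+1)$.

*Proof.* Substitute Table 1 into (4), using $2(n-1)=3(3^{m-1}-1)$. ∎

For the dual designs one could expand the MacWilliams identity. The usual three-term recurrence for Krawtchouk polynomials gives a calculation that is easier to check by hand.

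**Corollary 2.** For odd $m\ge5$, the designs $(\mathcal P,\mathcal B_k(\mathcal C^\perp))$ with $4\le k\le7$ have $\lambda=\lambda_k^\perp$, where

$$
\lambda_4^\perp=1,\qquad \lambda_5^\perp=\frac{q-27}{3},\qquad \lambda_6^\perp=\frac{q^2-38q+477}{12},\qquad \lambda_7^\perp=\frac{q^3-45q^2+1006q-9000}{60}.
$$

*Proof.* Let $K_k$ be the $k$-th elementary symmetric function of $Y_0,\dots,Y_{n-1}$, and put $b_{s,k}=k!\,\mathbb E[S^sK_k]$. By (2), $b_{0,k}=k!\,A_k(\mathcal C^\perp)$. From $Y_i^2=Y_i+2$ we get

$$SK_k=(k+1)(K_{k+1}+K_k)+2(n-k+1)K_{k-1},$$

where $K_{-1}=0$. Hence

$$
b_{s+1,k}=b_{s,k+1}+(k+1)\,b_{s,k}+k(q+1-2k)\,b_{s,k-1}.\tag{5}
$$

The function $S^3-3qS$ vanishes except at $c=0$, where $S=q$ and $K_k=2^k\binom nk$. Hence

$$
b_{3,k}=3q\,b_{1,k}+(q-3)\prod_{r=1}^{k}(q+1-2r).\tag{6}
$$

Put $L=(q-1)(q-3)=4n(n-1)$. Lemma 2 gives $(b_{0,0},\dots,b_{0,4})=(1,0,0,0,L)$. Then (5) gives

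$$(b_{1,0},\dots,b_{1,3})=(1,\,q-1,\,0,\,L),\qquad (b_{2,1},b_{2,2})=(3(q-1),\,3L).$$

Now fill in Table 3 row by row. In each row, the first entry comes from (6), and the others come from (5) with $s=2,1,0$ in turn.

**Table 3.** The values needed for $5\le k\le7$

| $k$ | $b_{3,k-3}/L$ | $b_{2,k-2}/L$ | $b_{1,k-1}/L$ | $b_{0,k}/L$ |
|---|---|---|---|---|
| $5$ | $q-3$ | $q-18$ | $q-22$ | $q-27$ |
| $6$ | $q^2-5q+15$ | $q^2-18q+132$ | $q^2-27q+270$ | $q^2-38q+477$ |
| $7$ | $q^3-12q^2+5q-105$ | $q^3-21q^2+195q-1269$ | $q^3-32q^2+512q-3879$ | $q^3-45q^2+1006q-9000$ |

Finally, (4) reads $\lambda_k^\perp=2b_{0,k}/\big((k-2)!\,L\big)$. ∎

*Remark 3.* These parameters agree with the January 2019 arXiv version of [9], except that its last table gives one third of our values of $\lambda_7^\perp$ and $A_7(\mathcal C^\perp)$. Both formulas for $A_7(\mathcal C^\perp)$ can be tested at $m=3$, where Table 3 remains valid. There the MacWilliams identity gives

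$$A_7(\mathcal C^\perp)=\frac{219648+156\cdot30+494\cdot300+78\cdot1056}{729}=624 .$$

Table 3 also gives $624$, whereas the printed formula gives $208$.

## 5 Summary

We reproved the design theorems of Tang, Ding and Xiong [9], with their parameters, for every ternary code of quadratic forms having the weight distribution in Table 1. Apart from these hypotheses, the proof needs only the parallelogram law and the orthogonality of characters. The evident solutions in Table 2 account for the whole fourth moment of $S$, and this gives the Steiner system. Since there are only three nonzero weights, the same table shows that the joint distribution of the weight and two coordinates does not depend on the coordinates chosen. This gives the $2$-designs in both the code and its dual.

## References

1. E. F. Assmus Jr., H. F. Mattson Jr., New 5-designs. J. Combin. Theory 6, 122–151 (1969).
2. F. Chabaud, S. Vaudenay, Links between differential and linear cryptanalysis. In: EUROCRYPT '94, LNCS 950, 356–365. Springer (1995).
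3. P. Delsarte, Four fundamental parameters of a code and their combinatorial significance. Inform. Control 23, 407–438 (1973).
4. C. Ding, Designs from Linear Codes. World Scientific (2018).
5. C. Ding, C. Li, Infinite families of 2-designs and 3-designs from linear codes. Discrete Math. 340 (2017). arXiv:1607.04813.
6. S. Li, C. Ding, M. Xiong, G. Ge, Narrow-sense BCH codes over $\mathrm{GF}(q)$ with length $n=\frac{q^m-1}{q-1}$. IEEE Trans. Inf. Theory 63 (2017). arXiv:1603.07009.
7. F. J. MacWilliams, A theorem on the distribution of weights in a systematic code. Bell Syst. Tech. J. 42, 79–94 (1963).
8. V. M. Sidelnikov, On mutual correlation of sequences. Soviet Math. Dokl. 12, 197–201 (1971).
9. C. Tang, C. Ding, M. Xiong, Steiner systems $S(2,4,\frac{3^m-1}{2})$ and 2-designs from ternary linear codes of length $\frac{3^m-1}{2}$. Des. Codes Cryptogr. 87 (2019). arXiv:1901.09228.
10. C. Tang, C. Ding, M. Xiong, Codes, differentially $\delta$-uniform functions and $t$-designs. IEEE Trans. Inf. Theory 66 (2020). arXiv:1907.13036.
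11. C. Xiang, C. Tang, Several families of linear codes via weight functions of three-weight codes. arXiv:2611.29943 (2026).
12. C. Xiang, C. Tang, H. Yan, M. Guo, Codes and pseudo-geometric designs from the ternary $m$-sequences with Welch-type decimation $d=2\cdot3^{(n-1)/2}+1$. arXiv:2306.10744 (2023).
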